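\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}
\newcommand{\bI}{\mathbf I}\newcommand{\bT}{\mathbf T}\newcommand{\bd}{\mathbf d}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Met}{\mathcal Met}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Eu}{Eu}
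\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\FS}{FS}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Counting Special Metrics on Extensions of Higgs Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Hitchin--Kobayashi correspondence for extensions of Higgs bundles on a compact Riemann surface to parameters of either sign. It becomes a counting formula: away from a discrete set of rational parameters, the signed number of solutions is an alternating sum of Euler characteristics of spaces of destabilizing flags. The formula holds for every extension which is stable at some negative parameter, and for every non-split extension of stable Higgs bundles.
\end{abstract}

\section{Introduction}

This paper is guided by the idea that a Hitchin--Kobayashi correspondence is a special case of a formula for the number of solutions of an equation. Convexity forces that number to be $0$ or $1$, but the formula survives when convexity is lost.

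The equation we study is for a Hermitian metric $H$ on the middle term of an extension of Higgs bundles
\begin{equation}\label{ext}
0\longrightarrow(\cE_1,\Theta_1)\longrightarrow(\cE,\Theta)\stackrel{q}{\longrightarrow}(\cE_2,\Theta_2)\longrightarrow0 .
\end{equation}
It is the $\alpha$-Higgs--Hermitian--Einstein ($\alpha$HHE) equation
\begin{equation}\label{HHE}
i\Lambda\big(F_H+[\Theta,\Theta^*]\big)=\mu\bI+\alpha\bT_H ,
\end{equation}
where $\mu$ is the slope of $\cE$ and $\bT_H$ is the trace-free part of the orthogonal projection onto $\cE_1$. For $\alpha<0$, Bradlow and G\'omez \cite[Theorems 5.1 and 5.10]{BG} proved on any compact K\"ahler manifold that $\alpha$-stable extensions have solutions, and that extensions with solutions are $\alpha$-polystable. The case $\Theta=0$ is due to \cite{BGP,DUW}, and the case $\alpha=0$ to \cite{H,S1}. There are generalizations to filtrations \cite{AG}, to K\"ahler fibrations \cite{Mu,LT2}, and most recently to bundles with parabolic structure group \cite{GR}. They all impose a sign condition on the parameters, which makes the Donaldson functional convex.

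Here we remove the sign condition when the base is a compact Riemann surface. Let $\Fl_l(\alpha)$ be the space of flags $\cF_1\subsetneq\dots\subsetneq\cF_l$ of Higgs subbundles of $\cE$, each of $\alpha$-slope greater than that of $\cE$. Suppose that \eqref{ext} is stable at one negative parameter, or that it is a non-split extension of stable Higgs bundles. Our main result (Theorem \ref{main}) gives a set $\Gamma\subset\QQ$, finite in every bounded interval, with the following property. For every real $\alpha\notin\Gamma$ the solutions of \eqref{HHE} form a compact set modulo symmetries, and their number, counted with signs, is
\begin{equation}\label{formula}
1-\chi(\Fl_1(\alpha))+\chi(\Fl_2(\alpha))-\chi(\Fl_3(\alpha))+\cdots .
\end{equation}
In particular $\alpha$-stability implies existence for all such $\alpha$, of either sign. For positive $\alpha$ the formula also produces solutions on unstable extensions. For extensions of line bundles with one-dimensional $\mathrm{Ext}^1$, it reduces to the degree formula of Chen and Lin \cite{CL} for the singular mean field equation. These consequences are described in Section \ref{s:lines}.

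The proof replaces the Donaldson functional by a function on a finite-dimensional space of inner products, as in the theory of balanced metrics \cite{W,PS}. For $\alpha>0$ this function is a difference of Kempf--Ness functionals. Such differences are known to be governed by arcs rather than by one-parameter subgroups \cite{BHJ,DR}, so subbundles need not determine their growth. We show that subbundles do determine the Euler characteristic of their low sublevel sets, because the remaining arcs sweep out circles. The passage from sublevel sets to a degree follows the strategy of Malchiodi \cite{Ma} for the mean field equation. The set $\Gamma$ is controlled by a curve selection argument in the spirit of \cite{KOS}.

We do not treat bases of higher dimension, and we make no existence claim for $\alpha\in\Gamma$. The a priori bound (Theorem \ref{bound}) and the topological computation (Propositions \ref{model} and \ref{euler}) hold for every Higgs extension. The hypothesis on \eqref{ext} is used only to pass from these to a count of solutions.

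\section{The Objects and Stability}

Let $X$ be a compact connected Riemann surface of genus $g$, with a K\"ahler form $\omega$ of area $2\pi$. The symbol $\int$ denotes integration over $X$ against $\omega/2\pi$, and $\Delta=i\Lambda\dbar\partial$ is the non-negative Laplacian. We fix an extension \eqref{ext}. The ranks of $\cE_1,\cE_2,\cE$ are $n_1,n_2\geq1$ and $n$, and their slopes are $\mu_1,\mu_2,\mu$.

As in \cite{BG}, the $\alpha$-slope of a subbundle $\cF\subset\cE$ is $\mu_\alpha(\cF)=\mu(\cF)+\alpha\rk q(\cF)/\rk\cF$. We allow any real $\alpha$, and put
\begin{equation}\label{delta}
\delta_\alpha(\cF)=\rk\cF\,\big(\mu_\alpha(\cF)-\mu_\alpha(\cE)\big)
=\deg\cF-\mu\rk\cF+\alpha\Big(\rk q(\cF)-\frac{n_2}n\rk\cF\Big).
\end{equation}
The extension is \emph{$\alpha$-stable} (resp.\ \emph{$\alpha$-semistable}) if $\delta_\alpha(\cF)<0$ (resp.\ $\le0$) for all proper non-zero Higgs subbundles. A Higgs subbundle with $\delta_\alpha(\cF)>0$ is called \emph{destabilizing}. Such subbundles have bounded degree, so the set $\Fl_l(\alpha)$ of flags of $l$ destabilizing subbundles is constructible in a finite union of products of Quot schemes.

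\begin{definition}
The Euler number of the extension at $\alpha$ is
\[
\Eu(\alpha)=1+\sum_{l=1}^{n-1}(-1)^l\chi(\Fl_l(\alpha)).
\]
\end{definition}

Here $\chi$ is the additive Euler characteristic of complex constructible sets. If the extension is $\alpha$-semistable then $\Eu(\alpha)=1$.

\section{Differential Geometric Description}\label{s:dg}

\subsection{The Functionals}

Let $\Met$ be the space of $C^1$ Hermitian metrics on $\cE$, with the $C^1$ topology. A metric $H$ induces metrics $H_1,H_2$ on $\cE_1,\cE_2$. Fix a smooth metric $K$ for which $\det K_1$ and $\det K_2$ have constant curvature. Convexity always refers to the geodesics $He^{ts}$, and gradients are taken with respect to the pairing $\Tr(ss')$.

Donaldson's functional $M_D$ \cite{Do,S1} is convex and has gradient $i\Lambda F_H-\mu\bI$. For smooth $H$ it satisfies
\begin{equation}\label{MD}
M_D(He^s)-M_D(H)=\int\Tr\big(s(i\Lambda F_H-\mu\bI)\big)+\int\big(\Psi(s)\dbar s,\dbar s\big)_H ,
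\end{equation}
with $\Psi$ a universal smooth function. In particular it is continuous on $\Met$. Put
\begin{gather*}
M(H)=M_D(H)+\int|\Theta|_H^2,\qquad
R(H)=\int\Big(\log\det K_1^{-1}H_1-\frac{n_1}n\log\det K^{-1}H\Big),\\
M_\alpha=M-\alpha R .
\end{gather*}
The gradient of $R$ is $\bT_H$, so the critical points of $M_\alpha$ are the $\alpha$HHE metrics. Up to normalization, $M_\alpha$ is the functional of \cite{BG}.

A metric $H$ is the same thing as a triple $(H_1,H_2,\eta)$, where the section $\eta$ of $\Hom(\cE_2,\cE_1)$ is the difference between the $H$-orthogonal and $K$-orthogonal splittings. In the $H$-orthogonal splitting, the off-diagonal part of $\nabla''=\dbar+\Theta$ is $\beta_H=\beta_K+\nabla''\eta$. Let $M^{(i)}$ be the functional $M$ of $(\cE_i,\Theta_i)$. Donaldson's formula for exact sequences \cite{Do}, together with the block decomposition of $|\Theta|^2$, gives
\begin{equation}\label{split}
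M(H)=M^{(1)}(H_1)+M^{(2)}(H_2)+\int|\beta_H|^2_H+(\mu_1-\mu_2)R(H)+\text{const}.
\end{equation}
Let $\cU$ be the space of Higgs morphisms $\cE_2\to\cE_1$, acting on $\cE$ by unipotent automorphisms. Let $\cA$ be the product of $\cU$ with the group of constant rescalings of metrics. By \eqref{split}, both $M$ and $R$ are $\cA$-invariant. In the coordinates $(\log K_1^{-1}H_1,\log K_2^{-1}H_2,\eta)$ the group $\cA$ acts by translations. Hence $\Met/\cA$ is a Banach space, and an invariant subset of $\Met$ has the homotopy type of its quotient.

We need three auxiliary quantities. Let $e^{\lambda_j}$ be the eigenvalues of $H^{-1}H'$, and let $A$ be the value of $\Theta$ on a unit tangent vector. Set
\[
\bd(H,H')=\int\sum_j|\lambda_j|,\qquad
D(H,H')=\int\sum_j2\log\cosh\frac{\lambda_j}2,\qquad
\theta(H)=\int\vartheta,
\]
where $\vartheta=\log\det(1+A^*A)$. Then $\bd$ is a distance and $\bd-2n\log2\le D\le\bd$. The logarithm of the length of a fixed tensor is convex in $H$, and $\log\det H$ is affine. It follows that the integrands of $R$ and $\theta$ are convex. The integrand of $D(H,\cdot)$ is $2\log\det(H+H')$ plus an affine function, and has positive definite Hessian. The gradients of these three integrands are
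\[
\bT_H,\qquad \nabla\vartheta=(1+A^*A)^{-1}-(1+AA^*)^{-1},\qquad \tanh\big(\tfrac12\log H^{-1}H'\big).
\]
Each has operator norm at most $1$. In particular $R$ and $\theta$ are $1$-Lipschitz for $\bd$.

\subsection{Tame Metrics}

\begin{definition}
A family of $C^2$ metrics is tame if $|F_H|_H$ and $|\Theta|_H$ are uniformly bounded on it.
\end{definition}

\begin{lemma}\label{tame}
\begin{enumerate}
\item A tame family on which $\bd(K,\cdot)$ is bounded is bounded in $L^p_2$ for all $p<\infty$, and is relatively compact in $\Met$.
\item For each $c$, the metrics with $|i\Lambda(F_H+[\Theta,\Theta^*])|\le c$ form a tame family.
\item For each $c$ and all sufficiently large $b$, the metrics with $|i\Lambda F_H+b\nabla\vartheta|\le c$ form a tame family.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $\Delta\log\Tr(K^{-1}H)^{\pm1}$ are bounded above \cite[Lemma 3.1]{S1}, so the $L^1$ bound gives a $C^0$ bound. By Uhlenbeck's theorem \cite{U}, unitary connections on a surface with bounded curvature are bounded in $L^p_1$ after gauge transformations. Thus $H=K(u\,\cdot,u\,\cdot)$, where $u^{\pm1}$ are bounded and $u$ solves a linear $\dbar$-equation with coefficients bounded in $L^p_1$. Hence $u$ is bounded in $L^p_2$.

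(2) The eigenvalues of $A$ do not depend on $H$, and a non-zero nilpotent matrix is not normal. So $|[A,A^*]|\ge c_1|A|^2$, with $c_1>0$, when $|A|$ is large. At a maximum of $|A|^2$, the Bochner formula gives
\[
0\le\Delta|A|^2\le\Tr\big(i\Lambda F_H[A,A^*]\big)+c_2|A|^2\le-|[A,A^*]|^2+c_3|A|^2 .
\]
This bounds $\Theta$, and then $F_H$.

(3) The graph of $\Theta$ is a holomorphic subbundle of $\cE\oplus(\cE\otimes K_X)$, isomorphic to $\cE$. Its induced metric has determinant $e^\vartheta\det H$. The orthogonal projection onto it has diagonal blocks $(1+A^*A)^{-1}$ and $1-(1+AA^*)^{-1}$. Since curvature decreases in subbundles,
\[
\Delta\vartheta\le\Tr(i\Lambda F_H\nabla\vartheta)+c_4\le-b|\nabla\vartheta|^2+c|\nabla\vartheta|+c_4 .
\]
For large $b$ we therefore have $|\nabla\vartheta|\le n^{-2}$ at a maximum of $\vartheta$. Suppose that $t=|A|\geq1$ at that point. Put $A$ in triangular form in a unitary frame, and rescale the frame vectors by successive powers of $t$. This gives a metric on the fibre, at Riemannian distance at most $n^2\log t$ from $H$, for which $A$ is bounded. By convexity, $2\log t-c_5\le|\nabla\vartheta|\,n^2\log t\le\log t$. So $t$ is bounded. This bounds $\vartheta$, and hence $\Theta$ and $F_H$, everywhere.
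\end{proof}

\subsection{Convex Equations and the Index}

Let $c_K$ be the maximum of the operator norm of $i\Lambda F_K-\mu\bI$, and let $\|\cdot\|_1$ be the trace norm.

\begin{lemma}\label{solve}
Let $W(x,H)$ be a function of a point $x\in X$ and a metric on $\cE_x$. Suppose that $W$ is smooth in $H$, with all its $H$-derivatives of class $C^1$, that its Hessian in $H$ is positive definite, and that
$W\ge(c_K+1)\|\log K^{-1}H\|_1-\mathrm{const}$.
Then $M_D+\int W$ has a unique minimizer in $\Met$. It is the unique $C^{2,1/2}$ solution of $i\Lambda F_H-\mu\bI+\nabla W=0$, and it depends smoothly on parameters.
\end{lemma}

\begin{proof}
We use the continuity method, starting as in \cite{LT1}. Put $K'=K\exp(i\Lambda F_K-\mu\bI)$ and $W_0=\frac12|\log K'^{-1}H|^2$. Then $K$ solves the equation for $W_0$, and the potentials $W_t=(1-t)W_0+tW$ satisfy the hypotheses uniformly. At a solution the linearization is the Hessian of the functional, which is a positive elliptic operator. This gives openness and smooth dependence. If $H=Ke^s$ is a solution for $W_t$, then
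\[
\tfrac12\Delta|s|^2\le\Tr\big(s(i\Lambda F_H-i\Lambda F_K)\big)\le W_t(K)-W_t(H)+c_K\|s\|_1\le\mathrm{const}-\|s\|_1 .
\]
The first inequality is the standard one \cite[\S3.3]{LT1}, and the second is convexity of $W_t$. The maximum principle bounds $s$, and then the equation bounds $F_H$. Lemma \ref{tame}(1) and Schauder estimates give closedness. By strict convexity a solution is the unique minimizer.
\end{proof}

Fix $a>0$ and $C\ge a+c_K+1$. We apply the lemma in two ways. First, for $H\in\Met$ let $\rho(H)$ be the minimizer of $M+C\,D(H,\cdot)$. The map $\rho$ is continuous, and its image is tame by Lemma \ref{tame}(2). If we put
\[
\widehat M(H)=\inf_{H'}\big(M(H')+C\,\bd(H,H')\big),
\]
then $\widehat M\le M$, the function $\widehat M$ is $C$-Lipschitz, and
\begin{equation}\label{rho}
M(\rho(H))+C\,\bd(H,\rho(H))=\widehat M(H)+O(1).
\end{equation}

Second, we turn \eqref{HHE} into a fixed point problem. Write a metric $H'$ as a block matrix in an $H$-unitary frame adapted to $\cE_1\oplus\cE_1^\perp$, and define
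\[
G(H,H')=a\int\log\frac{\det H'_{11}\det H'_{22}}{\det H'}+C\,D(H,H').
\]
Both terms are non-negative, the first by Fischer's inequality, and both vanish when $H'=H$. Let $|\alpha|\le a$. In $-\alpha R+G(H,\cdot)$ the coefficient of $\log\det H'_{11}$ is $a-\alpha\ge0$, so Lemma \ref{solve} applies to $M_\alpha+G(H,\cdot)$. Let $J_\alpha(H)$ be the minimizer. The family of all $J_\alpha(H)$ is tame by Lemma \ref{tame}(2). The fixed points of $J_\alpha$ are exactly the $\alpha$HHE metrics, and these are smooth by elliptic regularity. Finally, $J_\alpha$ is $\cA$-equivariant and continuous into $C^{2,1/2}$. It therefore induces a locally compact self-map of $\Met/\cA$.

\begin{definition}
Suppose that the $\alpha$HHE metrics form a compact subset of $\Met/\cA$. Their signed number $\ind(\alpha)$ is the Leray--Schauder fixed point index of $J_\alpha$ on a neighborhood of this set.
\end{definition}

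\noindent{\bf Remark.} By homotopy invariance, $\ind(\alpha)$ does not depend on $a$ or $C$. If it is non-zero, a solution exists. Call a solution non-degenerate if the kernel of the Hessian $\mathsf L$ of $M_\alpha$ is the tangent space to the $\cA$-orbit. The derivative of $J_\alpha$ at a solution $H$ is $(\mathsf L+\mathsf G)^{-1}\mathsf G$, where $\mathsf G>0$ is the Hessian of $G(H,\cdot)$ and $\mathsf L+\mathsf G>0$. Its eigenvalues greater than $1$ correspond to the negative directions of $\mathsf L$. So if all solutions are non-degenerate, then
\[
\ind(\alpha)=\sum_{[H]}(-1)^{\text{Morse index of }H}.
\]

\subsection{Properness}

\begin{definition}
The functional $M_{\alpha_0}$ is proper if every tame family on which it is bounded above has relatively compact image in $\Met/\cA$.
\end{definition}

\begin{prop}\label{proper}
The functional $M_{\alpha_0}$ is proper in each of the following cases:
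\begin{enumerate}
\item[(a)] $\alpha_0<0$ and the extension is $\alpha_0$-stable;
\item[(b)] the Higgs bundles $\cE_1,\cE_2$ are stable, the extension is non-split, and $\alpha_0-(\mu_1-\mu_2)$ is positive and small.
\end{enumerate}
\end{prop}

\begin{proof}
We use the main estimate of \cite[Proposition 5.6]{BG}. It says that in case (a) we have $\sup|s|\le c_1M_{\alpha_0}(Ke^s)+c_2$ on any tame family with $\Tr s=0$. The same estimate holds for the functional $M$ of a stable Higgs bundle \cite[Proposition 5.3]{S1}. In a tame family $\Delta\Tr s$ is bounded, so $\Tr s$ differs from its mean by a function bounded in $L^p_2$. The condition $\Tr s=0$ may therefore be replaced by $\int\Tr s=0$. Now (a) follows from Lemma \ref{tame}(1).

For (b), let $H$ run through a tame family. Write $H_i=e^{y_i}H_i'$, with $y_i$ constant and $v_i=\log\det K_i^{-1}H_i'$ of mean zero. Apply the construction of $\rho$ to $\cE_i$, and Simpson's estimate to $\rho(H_i')$. By \eqref{rho}, the functional $M^{(i)}$ is bounded below and
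\[
\bd(K_i,H_i')\le cS,\qquad\text{where } S=M^{(1)}(H_1)+M^{(2)}(H_2)+\mathrm{const}\ge1 .
\]
In this proof $c$ is independent of the tame family, while $O(1)$ may depend on it. Since $M^{(i)}(H_i')=M^{(i)}(e^{-v_i/n_i}H_i')+\frac1{2n_i}\int|\dbar v_i|^2$, we also have $\int|dv_i|^2\le cS$.

The curvature of $H_1$ is bounded above, and that of $H_2$ is bounded below. So the Laplacians of $\log\Tr K_1^{-1}H_1'$ and $\log\Tr H_2'^{-1}K_2$ are bounded above, and both functions are at most $cS+O(1)$. Using the determinants to bound the inverse matrices, we get
\[
|\beta_H|_K^2\le e^{cS+O(1)}\,e^{v_2-v_1}\,e^{-y}|\beta_H|_H^2,\qquad y=y_1-y_2 .
\]
By the Moser--Trudinger inequality, $\int e^{2(v_2-v_1)}\le e^{cS}$. H\"older's inequality then gives
\[
\int|\beta_H|_H^2\ge e^{y-cS-O(1)}\|\beta_H\|^2_{L^{4/3}},
\]
where the last norm is taken with respect to $K$. Put $\epsilon=(\alpha_0-\mu_1+\mu_2)n_1n_2/n$ and $z=y-cS$. Since $R=n_1n_2y/n$, equation \eqref{split} yields
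\[
M_{\alpha_0}(H)\ge(1-c\epsilon)S+e^{z-O(1)}\|\beta_H\|^2_{L^{4/3}}-\epsilon z-O(1).
\]
The operator $\nabla'':L^{4/3}_1\to L^{4/3}$ has closed range and kernel $\cU$. The form $\beta_K$ is not in its range, because the extension is non-split. So $\|\beta_H\|_{L^{4/3}}$ is bounded away from zero. If $0<c\epsilon<1$, an upper bound on $M_{\alpha_0}$ therefore bounds $S$, $|z|$ and $\|\beta_H\|_{L^{4/3}}$. It follows that $\eta$ is bounded in $L^1$ modulo $\cU$, and that $\bd(K,H)$ is bounded modulo $\cA$. Lemma \ref{tame}(1) completes the proof.
\end{proof}

\section{Algebro-Geometric Description}

\subsection{Metrics and the Quot Scheme}

Fix a line bundle $\cO(1)$ of degree one with a metric of constant curvature, and use it to identify metrics on $\cE$ and on $\cE(k)$. For large $k$, the space $V=H^0(\cE(k))$ generates $\cE(k)$ and has dimension $N=n(k+\mu+1-g)$. A metric $H$ gives an $L^2$ inner product $\Hilb(H)$ on $V$. Conversely, let $\cB$ be the space of inner products $P$ on $V^*$. Each $P$ gives a metric $Q(P)=\ev P\ev^\dagger$ on $\cE(k)^*$, whose dual we call $\FS(P)$. Put
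\[
Z(P)=-\log\det P+\frac Nn\int\log\det Q(P),
\]
where determinants are taken relative to fixed background metrics.

A basis $\gamma:\CC^N\to V$ determines $P=\gamma\gamma^\dagger$, and we write $\FS(\gamma)$ and $Z(\gamma)$ accordingly. It also determines a holomorphic map $\varphi_\gamma$ from $X$ to the Grassmannian of $n$-dimensional quotients of $\CC^N$. This map is a point of the smooth quasi-projective variety $\cQ$ of locally free quotients $\cO^N\to\cG$ of the same rank and degree with $H^1(\cG)=0$ and $\CC^N\cong H^0(\cG)$. The topology of $\cQ$ is that of uniform, or equivalently smooth, convergence of maps.

We identify $(\cE(k),\FS(\gamma))$ with the image of a field of orthogonal projections $p_\gamma$ of $\CC^N$. The Higgs field then becomes a matrix-valued form $\Theta_\gamma$. Given a $C^1$ map $h$ from $X$ to the positive $N\times N$ matrices, let $H(\gamma,h)$ be the metric dual to $\ev\gamma h\gamma^\dagger\ev^\dagger$.

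\begin{lemma}\label{partial}
Let $H$ run through a tame family, let $k$ be large and fixed, and let $\gamma$ be an orthonormal basis for $\Hilb(H)$. Then $\varphi_\gamma$ stays in a compact subset of $\cQ$, and $H=H(\gamma,h)$ with $h^{\pm1}$ bounded in $C^1$. In particular $H$ and $\FS(\gamma)$ are uniformly equivalent, and $\Theta_\gamma$ is bounded.
\end{lemma}

\begin{proof}
Take any sequence in the family. By \cite{U}, a subsequence of the Chern connections converges weakly in $L^p_1$, in suitable unitary gauges. The limit satisfies the same curvature bound and defines a holomorphic bundle $\cE_\infty$. If $k$ is large in terms of that bound, then $\cE_\infty(k)$ is globally generated and $H^1(\cE_\infty(k))=0$. The orthonormal bases are bounded in $L^p_2$, so a subsequence converges in $C^1$ to an orthonormal basis of $H^0(\cE_\infty(k))$. Thus the maps $e=\ev\circ\gamma$ converge in $C^1$ to a surjection, and $\varphi_\gamma$ converges in $\cQ$. Take
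$h=e^*(ee^*)^{-2}e+1-e^*(ee^*)^{-1}e$, where the adjoint is with respect to $H$. Then $ehe^*=1$, as required.
\end{proof}

Define
\[
L(H)=\log\det\Hilb(H)-\frac Nn\int\log\det K^{-1}H .
\]

\begin{lemma}\label{quillen}
There is a smooth function $\mathsf t$ on $\cQ$ such that $M_D(\FS(\gamma))=Z(\gamma)+\mathsf t(\varphi_\gamma)$.
\end{lemma}

\begin{proof}
Let $\det'_H$ be the zeta-regularized determinant of $\dbar^*\dbar$ on $\cE(k)$. It varies smoothly in families with constant $h^0$. The anomaly formula for the Quillen metric \cite{Q,BGS} says that $\log\det\Hilb(H)-\log\det'_H$ has gradient $i\Lambda F_H+(k+\frac12i\Lambda F_{TX})\bI$. Choose $\psi$ with $\Delta\psi=\frac12i\Lambda F_{TX}-(1-g)$. Then
\[
M_D(H)=L(H)-\log{\det}'_H-\int\psi\Tr(i\Lambda F_H)+\mathrm{const}.
\]
For $H=\FS(\gamma)$ we have $L(H)=Z(\gamma)+\log\det\int p_\gamma+\mathrm{const}$. Every term other than $Z(\gamma)$ is a smooth function of $\varphi_\gamma\in\cQ$.
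\end{proof}

Consider the Pl\"ucker vectors
\[
\tau_\gamma={\textstyle\bigwedge^n}(\ev\circ\gamma),\qquad\sigma_\gamma={\textstyle\bigwedge^{n_2}}(q\circ\ev\circ\gamma).
\]
They vanish nowhere on $X$, and they lie in fixed finite-dimensional spaces of holomorphic sections. Give these spaces Hermitian norms, and let $\hat\tau_\gamma,\hat\sigma_\gamma$ be the corresponding unit vectors. On the unit sphere of any such space,
\begin{equation}\label{weier}
\int\big(|w|^{-\varepsilon}+|\nabla w|/|w|\big)\quad\text{is bounded for some rational }\varepsilon>0 .
\end{equation}
To see this near a given section and a given point, choose a holomorphic frame in which no component vanishes identically, and apply Weierstrass preparation to each component. Then use compactness. In particular $\int\log|w|$ is bounded on the unit sphere. Put
\[
m(\gamma)=-\log|\det\gamma|^2+\frac Nn\log\|\tau_\gamma\|^2,\qquad
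r(\gamma)=\log\|\sigma_\gamma\|^2-\frac{n_2}n\log\|\tau_\gamma\|^2 .
\]
Up to additive constants we have
\begin{align}
M(H(\gamma,h))&=m(\gamma)+\mathsf t(\varphi_\gamma)+\frac Nn\int\log|\hat\tau_\gamma|^2+\int\Xi(x,p_\gamma,dp_\gamma,\Theta_\gamma,h,dh),\label{Mform}\\
R(H(\gamma,h))&=r(\gamma)+\int\log|\hat\sigma_\gamma|_h^2-\frac{n_2}n\int\log|\hat\tau_\gamma|^2_h ,\label{Rform}
\end{align}
where $\Xi$ is a smooth function and $|\cdot|_h$ uses the exterior powers of $h$. The first formula follows from Lemma \ref{quillen} and from \eqref{MD} based at $\FS(\gamma)$. Indeed, the connection on $\cE(k)$ is $p\circ d$, its curvature is $p\,dp\wedge dp\,p$, and $s=-\log(php+1-p)$. The second is the Cauchy--Binet formula for $\det H$ and $\det H_2$. In the situation of Lemma \ref{partial} we conclude that
\begin{equation}\label{approx}
M(H),\ M(\FS(\gamma)),\ Z(\gamma)=m(\gamma)+O(1),\qquad R(H),\ R(\FS(\gamma))=r(\gamma)+O(1).
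\end{equation}

\subsection{A Finite-Dimensional Model}

We now fix the constants. Let $|\alpha|\le a$. The Bergman endomorphism $B_k=\sum_j\gamma_j\gamma_j^*$ of an orthonormal basis for $\Hilb(K)$ is $k\bI+O(1)$ as $k\to\infty$ \cite{MM}. We may therefore choose $C\ge a+c_K+1$ so that it bounds the operator norm of $B_k-\frac Nn\bI$ for all large $k$. Next choose $b$ so large that Lemma \ref{tame}(3) holds with $c=\sqrt n(|\mu|+C)$, and that $b>\delta_\alpha(\cF)$ for all subbundles $\cF$ and all $|\alpha|\le a$. Finally take $k$ large. The terms $O(1)$ below depend only on these choices. Define functions on $\cB$ by
\[
Z^\flat=Z+b\,\theta\circ\FS,\qquad Z_\alpha=Z^\flat-\alpha\,R\circ\FS .
\]
For $H\in\Met$, let $\Pi(H)\in\cB$ be dual to $\Hilb(\rho(H))$, and let $H^\natural=\FS(\Pi(H))$. By \eqref{rho}, Lemma \ref{partial} and \eqref{approx},
\begin{equation}\label{nat}
M(H^\natural)+C\,\bd(H,H^\natural)=\widehat M(H)+O(1),\qquad Z^\flat(\Pi(H))=M(H^\natural)+O(1).
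\end{equation}

\begin{lemma}\label{lower}
For all $P\in\cB$ we have $Z^\flat(P)\ge\widehat M(\FS(P))-O(1)$.
\end{lemma}

\begin{proof}
We begin with two inequalities. For any $H$, the minimizer of $M_D+b\theta+C\,D(H,\cdot)$ lies in a fixed tame family by Lemma \ref{tame}(3). On that family $M=M_D+O(1)$. Since $\theta\geq0$, this gives
\begin{equation}\label{flat}
M_D+b\theta\ge\widehat M-O(1).
\end{equation}
Next, $\det\Hilb(H)$ is the squared $L^2$ norm of a fixed section of $\cE(k)^{\boxtimes N}$ over $X^N$. Along a geodesic it is an integral of sums of exponentials, so $L$ is convex. The gradient of $L$ at $K$ is $B_k-\frac Nn\bI$. Also $\Hilb(\FS(P))\le P^{-1}$. Therefore
\[
Z(P)\ge L(\FS(P))-O(1)\ge-C\,\bd(K,\FS(P))-O(1).
\]

Now fix $P$ and put $H=\FS(P)$. By the last inequality, $\Phi=Z^\flat+C\,D(H,\FS(\cdot))$ is bounded below on the complete symmetric space $\cB$. Put $\nu=N/n+b+C+1$. Ekeland's principle gives a point $P'=\gamma\gamma^\dagger$ with $\Phi(P')\le\Phi(P)$ and $|\nabla\Phi(P')|\le1/\nu$. Let $v\in\CC^N$ be a unit vector. The derivative of $\Phi$ in the direction $\gamma vv^\dagger\gamma^\dagger$ is at most $-1+(\nu-1)\int|p_\gamma v|^2$. Hence
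\begin{equation}\label{bal}
\int|p_\gamma v|^2\ge1/\nu\qquad\text{for all unit vectors }v.
\end{equation}

We claim that \eqref{bal} confines $\varphi_\gamma$ to a compact subset of $\cQ$. The argument is a metric form of one from the GIT construction of moduli of bundles. Given a sequence of such bases, we may assume that $\hat\tau_\gamma$ converges. Away from the zero divisor $Y$ of the limit, $\varphi_\gamma$ converges to a map which defines a locally free quotient $\cO^N\to\cG$ of degree $\deg\cE(k)-\deg Y$. Inequality \eqref{bal} passes to the limit, so $\CC^N\to H^0(\cG)$ is injective.

Suppose that $H^1(\cG)\neq0$. Then there is a non-zero map $\cG\to K_X$. The kernel of $\CC^N\to H^0(K_X)$ has dimension at least $N-g$ and generates a subsheaf of rank at most $n-1$. Summing \eqref{bal} over an orthonormal basis of this kernel gives $N-g\le(n-1)\nu$, which is false for large $k$. So $H^1(\cG)=0$, and $N\le h^0(\cG)=N-\deg Y$. Thus $Y=0$, and the claim follows.

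Put $H'=\FS(P')$. By the claim, Lemma \ref{quillen} and \eqref{flat},
\[
Z^\flat(P)=\Phi(P)\ge\Phi(P')\ge\widehat M(H')+C\,\bd(H,H')-O(1)\ge\widehat M(H)-O(1).\qedhere
\]
\end{proof}

Call two spaces with real-valued functions \emph{coarsely equivalent} if there is a homotopy equivalence between them for which the two maps, and the two homotopies starting at the identity, raise the value of the function by at most a constant. This relation is transitive.

\begin{prop}\label{model}
The pairs $(\Met,M_\alpha)$ and $(\cB,Z_\alpha)$ are coarsely equivalent. The maps, the homotopies and the constant can be taken to be the same for all $|\alpha|\le a$.
\end{prop}

\begin{proof}
We compare both with $(\Met,\widehat M-\alpha R)$. Recall that $\alpha R$ is $C$-Lipschitz.

For $M_\alpha$ we use the identity in one direction and $H\mapsto H^\natural$ in the other. By \eqref{nat} and $\widehat M\le M$, these raise values by at most $O(1)$. Let $H_t$ be the geodesic from $H$ to $H^\natural$, so that $\bd(H,H_t)=t\,\bd(H,H^\natural)$. Convexity of $M$, the definition of $\widehat M$ and \eqref{nat} give
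\[
M(H_t)\le M(H)-C\,\bd(H,H_t)+O(1),\qquad\widehat M(H_t)\le\widehat M(H)-C\,\bd(H,H_t)+O(1).
\]
So $H_t$ serves as both homotopies.

For $Z_\alpha$ we use the maps $\FS$ and $\Pi$. They raise values by at most $O(1)$, by Lemma \ref{lower} and \eqref{nat}. The composite $\FS\circ\Pi$ is $H\mapsto H^\natural$, which we have dealt with. It remains to join $P$ to $P'=\Pi(\FS(P))$. Put
\[
P_t=(1-t)P+tP',\qquad P_t^-=\big(tP^{-1}+(1-t)P'^{-1}\big)^{-1}.
\]
Define $Q_t$ and $Q_t^-$ in the same way from $Q=Q(P)$ and $Q'=Q(P')$, so that $Q_t=Q(P_t)$. We regard $\bd$, $\theta$ and $\widehat M$ as functions of dual metrics. Simultaneous diagonalization shows that
\[
\det P_t\det P_t^-=\det P\det P',\qquad\bd(Q,Q_t)+\bd(Q,Q_t^-)=\bd(Q,Q'),
\]
and the first identity holds for any pair of positive matrices. A map of the form $P\mapsto\sum T_jPT_j^\dagger$ sends a harmonic mean to at most the harmonic mean of the images \cite{KA}. Hence $Q(P_t^-)\le Q_t^-$. Writing $\delta=\bd(Q(P_t^-),Q_t^-)$, we obtain
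\[
Z(P_t)+Z(P_t^-)=Z(P)+Z(P')-\tfrac Nn\,\delta .
\]
Since $\vartheta=\log\det(Q+AQA^\dagger)-\log\det Q$, the same two facts give $\theta(Q_t)+\theta(Q_t^-)\le\theta(Q)+\theta(Q')$. As $\theta$ is $1$-Lipschitz,
\[
Z^\flat(P_t)+Z^\flat(P_t^-)\le Z^\flat(P)+Z^\flat(P')-(\tfrac Nn-b)\delta .
\]
By Lemma \ref{lower} and \eqref{nat},
\begin{align*}
Z^\flat(P_t^-)&\ge\widehat M(Q)-C\,\bd(Q,Q_t^-)-C\delta-O(1),\\
Z^\flat(P')&\le\widehat M(Q)-C\,\bd(Q,Q')+O(1).
\end{align*}
For $N/n\ge b+C$, the last three inequalities give $Z^\flat(P_t)\le Z^\flat(P)-C\,\bd(Q,Q_t)+O(1)$. Thus $Z_\alpha(P_t)\le Z_\alpha(P)+O(1)$.
\end{proof}

\subsection{The Euler Characteristic of the Model}

For a subspace $W\subset V$, let $\cF_W\subset\cE$ be the subbundle such that $W$ generically generates $\cF_W(k)$. Let $r_1(W),r_2(W),r_3(W)$ be the generic ranks of $\cF_W$, $q(\cF_W)$ and $\cF_W+\Theta(\cF_W\otimes K_X^{-1})$. Put
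\[
w(W)=\dim W-\frac Nnr_1-b(r_3-r_1)+\alpha\Big(r_2-\frac{n_2}nr_1\Big).
\]
Note that $w(0)=w(V)=0$.

Fix a basis of $V$, and let $U$ be the group of upper triangular unipotent matrices. Writing $P=u\,\mathrm{diag}(e^{z_j})\,u^\dagger$ identifies $\cB$ with $\RR^N\times U$. Let $I_1,I_2,I_3$ be the integrals of $\log\det$ of $Q$, $qQq^\dagger$ and $Q+AQA^\dagger$, where $Q=Q(P)$. Then
\[
Z_\alpha=-\sum_j z_j+\frac NnI_1+b(I_3-I_1)-\alpha\Big(I_2-\frac{n_2}nI_1\Big)+\mathrm{const}.
\]
Each $I_i$ is the integral of $\log|\cdot|^2$ of a Pl\"ucker vector, namely that of $\ev\circ\gamma$, of $q\circ\ev\circ\gamma$, or of $(\ev\circ\gamma,\Theta\circ\ev\circ\gamma)$. Here $\gamma=u\,\mathrm{diag}(e^{z_j/2})$. Expanding these vectors in coordinates and using \eqref{weier}, we get
\begin{equation}\label{max}
I_i=\max_{j\in S_i}\big(\ell_j(z)+\log|f_j(u)|^2\big)+O(1),
\end{equation}
where $S_i$ is finite, the $\ell_j$ are linear and the $f_j$ are polynomials. Let $\widetilde Z_\alpha$ be the function obtained by dropping the bounded terms. It is continuous and definable in the sense of the Appendix, and Proposition \ref{model} holds for it as well.

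\begin{prop}\label{euler}
For $T\gg0$ we have $\chi(\{\widetilde Z_\alpha<-T\})=1-\Eu(\alpha)$.
\end{prop}

\begin{proof}
\emph{Step 1: flags of subspaces.} Fix $u\in U$. Let $Z_u^\infty(z)$ be obtained from $\widetilde Z_\alpha$ by replacing each maximum in \eqref{max} with $\max\{\ell_j(z):f_j(u)\ne0\}$. By Proposition \ref{acampo},
\[
\chi(\{\widetilde Z_\alpha<-T\})=\int_U\chi(\{Z_u^\infty<-1\})\,d\chi(u).
\]
Order the coordinates so that $z_{(1)}\ge\dots\ge z_{(N)}$, and put $z_{(N+1)}=0$. Let $W_j$ be spanned by the columns of $u$ corresponding to the first $j$ of them. Each new maximum is the largest weight of a generically independent set of columns of maximal size. The greedy choice of columns shows that it equals $\sum_j(z_{(j)}-z_{(j+1)})r_i(W_j)$. Hence
\[
Z_u^\infty(z)=-\sum_{j<N}(z_{(j)}-z_{(j+1)})\,w(W_j).
\]
Now $\RR^N/\RR$ is the cone on the simplicial complex of chains of proper non-empty sets of columns, and $Z_u^\infty$ is linear on the cone over each simplex. So $\{Z_u^\infty<-1\}$ is homotopy equivalent to the full subcomplex on those sets whose span lies in
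\[
\cP=\{W\subset V:\ w(W)>0\}.
\]
By the Bruhat decomposition, each flag in $V$ is the image under $U$ of a unique coordinate flag. The elements of $U$ which produce it form an affine space. Let $\cP_l$ be the constructible set of flags of length $l$ in $\cP$. Integration over $U$ gives
\begin{equation}\label{Pl}
\chi(\{\widetilde Z_\alpha<-T\})=-\sum_{l\ge1}(-1)^l\chi(\cP_l).
\end{equation}

\emph{Step 2: closed subspaces.} The map $W\mapsto\overline W=H^0(\cF_W(k))$ is a closure operator. It does not change the $r_i$, so it preserves $\cP$. We claim that \eqref{Pl} is unchanged if only flags of closed subspaces are counted. This is the closure theorem for M\"obius functions, with Euler integrals in place of sums.

For $W\in\cP$ put $e(W)=\sum_l(-1)^l\chi\{\text{flags in }\cP_l\text{ starting at }W\}$. This constructible function satisfies
\[
\int_{\{W'\in\cP:\ W'\supseteq W\}}e(W')\,d\chi=-1\qquad\text{for all }W\in\cP ,
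\]
and these equations determine it by descending induction on $\dim W$. Let $\bar e$ be the corresponding function for the closed elements of $\cP$, extended by zero. A closed subspace contains $W$ if and only if it contains $\overline W$. So $\bar e$ satisfies the same equations, and $e=\bar e$. Integrating over $\cP$ proves the claim.

\emph{Step 3: subbundles.} We identify the closed elements of $\cP$ by the usual estimate from the construction of moduli spaces \cite{S2}. Let $\cF\subset\cE$ be a subbundle of rank $j$, with Harder--Narasimhan slopes $\nu_1\ge\dots\ge\nu_j$ repeated according to rank. These are bounded above independently of $\cF$, and
\[
h^0(\cF(k))\le\sum_i\max(\nu_i+k+1,0).
\]
If $W\in\cP$ is closed and $\cF=\cF_W$, then $h^0(\cF(k))>j(k+\mu+1-g)-na$. For large $k$ this bounds $\nu_j$ from below, independently of $k$. The condition $\delta_\alpha(\cF)>0$ also bounds $\nu_j$ from below. In either case, for large $k$, the bundle $\cF(k)$ is globally generated and $H^1(\cF(k))=0$. By Riemann--Roch and \eqref{delta},
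\[
w\big(H^0(\cF(k))\big)=\delta_\alpha(\cF)-b(r_3-r_1).
\]
By the choice of $b$, this is positive exactly when $\cF$ is $\Theta$-invariant and $\delta_\alpha(\cF)>0$. Thus $\cF\mapsto H^0(\cF(k))$ gives a bijective morphism from $\Fl_l(\alpha)$ to the set of closed flags in $\cP_l$. The proposition follows from \eqref{Pl}.
\end{proof}

\section{The Hitchin--Kobayashi Correspondence}

\subsection{The A Priori Bound}

\begin{definition}\label{Gamma}
The exceptional set $\Gamma$ consists of those $\alpha\in\RR$ for which there are parameters $\alpha_i\to\alpha$ and $\alpha_i$HHE metrics $H^i$ with $|M(H^i)|+|R(H^i)|\to\infty$.
\end{definition}

\begin{thm}\label{bound}
For any Higgs extension on $X$:
\begin{enumerate}
\item $\Gamma$ consists of rational numbers and meets every bounded interval in a finite set;
\item for a sequence as in Definition \ref{Gamma}, $|R(H^i)|\to\infty$ and $M(H^i)/R(H^i)\to\alpha$;
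\item if $M_\alpha$ is proper, then $\alpha\notin\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a semialgebraic necessary condition.} Fix $a$. By Lemma \ref{tame}(2), the $\alpha$HHE metrics with $|\alpha|\le a$ form a tame family. Apply Lemma \ref{partial} to it. The resulting bases lie in a semialgebraic set $\cS_0$ of bases on which $\varphi_\gamma$ stays in a compact subset of $\cQ$ and $\Theta_\gamma$ is bounded. The family $\FS(\cS_0)$ is tame. Since $\Theta$ is holomorphic, the $x$-derivatives of $p_\gamma$, $dp_\gamma$ and $\Theta_\gamma$ are bounded on $\cS_0$.

Choose real algebraic metrics on $X$ and on the determinant line bundles, and finitely many real algebraic vector fields spanning $TX$. Let $y_1,\dots,y_J$ be the following real functions of $(\gamma,x)$:
\begin{itemize}
\item the components of $p_\gamma$, and those of $dp_\gamma$ and $\Theta_\gamma$ evaluated on the vector fields;
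\item the components of the orthogonal projections onto the lines spanned by $\sigma_\gamma(x)$ and $\tau_\gamma(x)$;
\item the functions $|\hat\sigma_\gamma(x)|^\varepsilon$ and $|\hat\tau_\gamma(x)|^\varepsilon$, with $\varepsilon$ as in \eqref{weier}.
\end{itemize}
They are smooth and semialgebraic, and they are bounded on $\cS_0\times X$. For a tangent vector $\xi$ to the space of all bases, put
\[
\|\xi\|_\gamma=\max_j\max_{x\in X}\frac{|\partial_\xi y_j|}{1+|d_xy_j|}.
\]
Differentiate \eqref{Mform} and \eqref{Rform} in the direction $\xi$ at a point of $\cS_0$, keeping $h$ fixed, with $h^{\pm1}$ bounded in $C^1$. The terms involving $\mathsf t$ and $\Xi$ contribute $O(\|\xi\|_\gamma)$. The ratio $|\hat\sigma|_h^2/|\hat\sigma|^2$ is a linear function of the projection onto $\hat\sigma$, and is bounded away from zero. Hence
\[
\big|\partial_\xi\log|\hat\sigma|_h^2\big|\le c\,\|\xi\|_\gamma\big(1+|\hat\sigma|^{-\varepsilon}+|\nabla\hat\sigma|/|\hat\sigma|\big).
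\]
By \eqref{weier} the integral of this is $O(\|\xi\|_\gamma)$, and the same holds for $\hat\tau$. An $\alpha$HHE metric is a critical point of $M-\alpha R$. So, for a suitable constant $c$, each solution with $|\alpha|\le a$ gives a point of
\[
\cS=\big\{(\gamma,\alpha)\in\cS_0\times[-a,a]:\ |\partial_\xi m-\alpha\,\partial_\xi r|\le c\|\xi\|_\gamma\ \text{ for all }\xi\big\}.
\]
The functions $e^m$ and $e^r$ are semialgebraic, so $\cS$ is semialgebraic.

\emph{Step 2: arcs have finite length.} Let $\gamma(t)$, for $0<t<t_0$, be a semialgebraic arc in $\cS_0$. We claim that $\|\dot\gamma\|_\gamma$ is integrable near $t=0$. For each $j$ choose a semialgebraic arc $x(t)$ on which the maximum over $X$ is attained. After shrinking $t_0$, both arcs are smooth. By the chain rule, that maximum is at most
\[
\Big|\frac d{dt}\,y_j(\gamma(t),x(t))\Big|+|\dot x(t)| .
\]
A bounded semialgebraic function is monotone near $0$, so it has integrable derivative. This applies to $y_j(\gamma(t),x(t))$ and to the coordinates of $x(t)$, and proves the claim.

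\emph{Step 3: rationality.} Let $\Gamma_a$ be the set of limits of $\alpha_i$, taken over sequences $(\gamma_i,\alpha_i)\in\cS$ with $|m|+|r|\to\infty$. It is semialgebraic, and by \eqref{approx} it contains $\Gamma\cap(-a,a)$. For $\alpha\in\Gamma_a$, curve selection gives a semialgebraic arc $(\gamma(t),\alpha(t))$ in $\cS$ along which $\alpha(t)\to\alpha$ and $|m|+|r|\to\infty$. The Puiseux expansions of $e^m$ and $e^r$ give
\[
m=m_0\log\tfrac1t+O(1),\quad r=r_0\log\tfrac1t+O(1),\quad
\dot m-\alpha(t)\dot r=-\frac{m_0-\alpha r_0+o(1)}t ,
\]
with $m_0,r_0$ rational and not both zero. By Step 2 and the definition of $\cS$, the last function is integrable. Therefore
\begin{equation}\label{slope}
m_0=\alpha r_0,\qquad r_0\ne0 .
\end{equation}
So $\Gamma_a\subset\QQ$. A semialgebraic subset of $\RR$ containing no interval is finite, which proves (1).

If (2) failed, a subsequence would satisfy $|m-\alpha r|\ge\epsilon(|m|+|r|)$ for some rational $\epsilon>0$. This condition is semialgebraic, since $\alpha$ is rational. We could then choose the arc to satisfy it too, contradicting \eqref{slope}.

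Finally, if $\alpha\in\Gamma$, the metrics $\FS(\gamma(t))$ form a tame family. By \eqref{Mform}, \eqref{Rform} and \eqref{slope}, the functional $M_\alpha$ is bounded on this family and $R$ is not. This proves (3).
\end{proof}

\subsection{The Counting Formula}

\begin{thm}\label{main}
Let \eqref{ext} be an extension of Higgs bundles on a compact Riemann surface. Suppose that it is stable at some negative parameter, or that it is a non-split extension of stable Higgs bundles, or more generally that $M_{\alpha_0}$ is proper for some real $\alpha_0$. Then for every real $\alpha$ outside the closed discrete set $\Gamma\subset\QQ$, the $\alpha$HHE metrics form a compact subset of $\Met/\cA$, and
\[
\ind(\alpha)=\Eu(\alpha)=1+\sum_{l=1}^{n-1}(-1)^l\chi(\Fl_l(\alpha)).
\]
\end{thm}

\begin{proof}
By Proposition \ref{proper} we may assume that $M_{\alpha_0}$ is proper. Then $\alpha_0\notin\Gamma$ by Theorem \ref{bound}. Since $\alpha\notin\Gamma$, both $M$ and $R$ are bounded on the set of $\alpha$HHE metrics. This set is closed and tame, so by properness it is compact modulo $\cA$. Choose $T_0$ with $|M_\alpha|<T_0$ on it, and choose $a>|\alpha|,|\alpha_0|$.

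\emph{Step 1: truncation.} For large $\kappa$, let $\phi_\kappa(x)$ be obtained from $\min(\alpha x,\alpha_0x+\kappa)$ by smoothing the corner at $x_\kappa=\kappa/(\alpha-\alpha_0)$. We do this on an interval of fixed length, keeping $\phi_\kappa'$ between $\alpha$ and $\alpha_0$, and $|\phi_\kappa''|\le1$. If $\alpha=\alpha_0$ there is no corner. Put
\begin{equation}\label{trunc}
f_\kappa=M-\phi_\kappa(R)=\max(M_\alpha,M_{\alpha_0}-\kappa)+O(1),
\end{equation}
where the error is bounded independently of $\kappa$. A critical point of $f_\kappa$ is an $\alpha'$HHE metric $H$ with $\alpha'=\phi_\kappa'(R(H))$.

For large $\kappa$ we have $f_\kappa=M_\alpha$ near the $\alpha$HHE metrics. There are no critical points beyond the smoothing interval, because $R$ is bounded on the $\alpha_0$HHE metrics. Any other critical point therefore has $R=x_\kappa+O(1)$. Take a sequence of these with $\kappa\to\infty$ and $\alpha'\to\alpha_\infty$. Then $\alpha_\infty\in\Gamma$, so it lies strictly between $\alpha$ and $\alpha_0$. By Theorem \ref{bound}(2), their critical values are
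\[
M-\alpha R+O(1)=\Big(\frac{\alpha_\infty-\alpha}{\alpha-\alpha_0}+o(1)\Big)\kappa\longrightarrow-\infty .
\]
Thus, given any $T'$, for all large $\kappa$ the only critical points with $f_\kappa\ge-T'$ are $\alpha$HHE metrics.

\emph{Step 2: a descent map.} Put $J(H)=J_{\alpha'}(H)$, with $\alpha'=\phi_\kappa'(R(H))$. The fixed points of $J$ are the critical points of $f_\kappa$, and $J=J_\alpha$ near the $\alpha$HHE metrics. Let $H'$ lie on the geodesic from $H$ to $J(H)$, and put $x=\bd(H,H')$. By convexity, $M_{\alpha'}(H')+G(H,H')\le M_{\alpha'}(H)$. Since $R$ is $1$-Lipschitz, it follows that
\[
f_\kappa(H')-f_\kappa(H)\le-C\,D(H,H')+\min(x^2/2,\,2ax).
\]
Jensen's inequality gives $D(H,H')\ge2n\log\cosh(x/2n)$. Taking the constant $C$ in the definition of $J$ large enough, we obtain
\begin{equation}\label{descent}
f_\kappa(H')\le f_\kappa(H)-D(H,H').
\end{equation}
So $J$ is homotopic to the identity through maps which preserve every set $U_t=\{f_\kappa<t\}\subset\Met/\cA$. Moreover $J(U_t)$ is relatively compact in $\Met/\cA$, because the image of $J$ is tame and $M_{\alpha_0}$ is bounded above on $U_t$.

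Suppose that $[t_1,t_2]$ contains no critical value. We claim that for some $\epsilon>0$,
\begin{equation}\label{deform}
f_\kappa(J(H))\le\max(f_\kappa(H),t_1)-\epsilon\qquad\text{whenever }f_\kappa(H)\le t_2 .
\end{equation}
Otherwise \eqref{descent} gives a sequence $H^i$ with $D(H^i,J(H^i))\to0$ and with $f_\kappa(J(H^i))$ converging to a point of $[t_1,t_2]$. After acting by $\cA$ and passing to a subsequence, $J(H^i)$ converges in $C^1$, and weakly in $L^p_2$, to a metric $H$. Then $\bd(H^i,H)\to0$, so $R(H^i)\to R(H)$, and we may assume that $H^i\to H$ almost everywhere. The gradient of $G(H^i,\cdot)$ at $J(H^i)$ is bounded and tends to zero almost everywhere. Passing to the limit in the equation for $J(H^i)$ shows that $H$ is a critical point of $f_\kappa$. This contradiction proves \eqref{deform}.

We draw two conclusions. First, an iterate of $J$ maps $U_{t_2}$ into $U_{t_1}$, so the inclusion $U_{t_1}\subset U_{t_2}$ is a homotopy equivalence. Second, if $t$ is not a critical value, then $J$ maps $U_t$ into a compact subset of $U_t$. For such a self-map of an open subset of a Banach space, the generalized Lefschetz number is defined and equals the fixed point index \cite{GD}. Since $J$ is homotopic to the identity, $U_t$ has finite-dimensional rational homology, and the index of $J$ on $U_t$ is $\chi(U_t)$.

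Let $T\ge T_0$ and let $\kappa$ be large. There are no critical values in $[T,\infty)$, so $U_T$ has the homology of the contractible space $\Met/\cA$. By Step 1 and additivity of the index,
\begin{equation}\label{PH}
\ind(\alpha)=\chi(U_T)-\chi(U_{-T})=1-\chi(U_{-T}).
\end{equation}

\emph{Step 3: comparison with the model.} Put $V_t=\{\max(\widetilde Z_\alpha,\widetilde Z_{\alpha_0}-\kappa)<t\}\subset\cB$. By Proposition \ref{model} and \eqref{trunc}, there is a constant $B$, independent of $\kappa$ and $T$, and there are maps
\[
V_{-T-3B}\longrightarrow U_{-T-2B}\longrightarrow V_{-T-B}\longrightarrow U_{-T}
\]
such that the composite of any two consecutive maps is homotopic to the inclusion. Choose $T$ so large that Proposition \ref{euler} applies and that the inclusions among the sets $\{\widetilde Z_\alpha<t\}$, for $t\le-T$, are homotopy equivalences. Then choose $\kappa$ large. By the triviality theorem recalled in the Appendix, $V_t\subset\{\widetilde Z_\alpha<t\}$ is a homotopy equivalence for $t=-T-B$ and $t=-T-3B$. By Steps 1 and 2, so is $U_{-T-2B}\subset U_{-T}$.

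Both composites therefore induce isomorphisms in homology, and hence so do all three maps. Thus $\chi(U_{-T})=1-\Eu(\alpha)$, and \eqref{PH} completes the proof.
\end{proof}

\begin{cor}
Let the extension be as in Theorem \ref{main}, and let $\alpha\notin\Gamma$; for instance, let $\alpha$ be irrational. If the extension is $\alpha$-stable, or more generally if $\Eu(\alpha)\ne0$, then it admits an $\alpha$HHE metric. If all such metrics are non-degenerate, there are at least $|\Eu(\alpha)|$ of them modulo $\cA$.
\end{cor}

\begin{cor}\label{below}
Suppose that $M_{\alpha_0}$ is proper and that $\Gamma$ does not meet the closed interval between $\alpha_0$ and $\alpha$. Then $M_\alpha$ is bounded below.
\end{cor}

\begin{proof}
By Step 1 above, for large $\kappa$ the function $f_\kappa$ has no critical values in $(-\infty,-T_0]$. By \eqref{deform}, it tends to $-\infty$ along the $J$-orbit of any point of $U_{-T_0}$. Such an orbit is relatively compact, so $U_{-T_0}$ is empty. Now let $\kappa\to\infty$.
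\end{proof}

\section{Extensions of Line Bundles}\label{s:lines}

Theorem \ref{main} applies to every non-split extension of Higgs line bundles. We make it explicit when $\Theta=0$. By Serre duality the extension class is a non-zero linear form $[\beta]$ on $H^0(K_X\otimes\cE_1^*\otimes\cE_2)$. Let $\Sigma_j\subset\Sym^jX$ be the set of divisors on which some section $\zeta$ with $[\beta](\zeta)\ne0$ vanishes. Put $\lambda=(\alpha+\mu_2-\mu_1)/2$.

\begin{thm}\label{lines}
Let $l\ge0$ be an integer. If $l<\lambda\le l+1$ and $\alpha\notin\Gamma$, then $\ind(\alpha)$ is the coefficient of $x^l$ in
\[
(1-x)^{1-2g}\sum_{j\ge0}\chi(\Sigma_j)\,x^j .
\]
\end{thm}

\begin{proof}
We have $\delta_\alpha(\cE_1)=-\lambda$. Any other line subbundle $\cF$ has degree $\mu_2-j$ for some $j\ge1$, and $\delta_\alpha(\cF)=\lambda-j$. Let $e_j$ be the Euler characteristic of the space of these. Then $\Eu(\alpha)$ is the coefficient of $x^l$ in $(1-\sum e_jx^j)/(1-x)$.

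For $Y\in\Sym^jX$, the liftings of $\cE_2(-Y)\to\cE_2$ to $\cE$ form an affine space, which is empty exactly when $Y\in\Sigma_j$. On the other hand, a divisor with a lifting is the same thing as a line subbundle $\cF\ne\cE_1$ with an effective divisor. Since $\sum\chi(\Sym^jX)x^j=(1-x)^{2g-2}$, we get
\[
(1-x)^{2g-2}-\sum\chi(\Sigma_j)x^j=(1-x)^{2g-2}\sum e_jx^j ,
\]
and the formula follows.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Suppose that $H^0(K_X\otimes\cE_1^*\otimes\cE_2)$ is spanned by one section, with divisor $\sum\nu_p\,p$. Then \eqref{HHE} reduces to the mean field equation with mass $8\pi\lambda$ and singular sources at this divisor. The series above becomes
\[
(1-x)^{1-2g}\prod_p(1+x+\dots+x^{\nu_p}),
\]
which is the generating function of \cite{CL}. For the non-split extension of $K_X^{-1/2}$ by $K_X^{1/2}$ with $g\geq2$, it gives $\ind(\alpha)=\binom{l+2g-2}{l}$, although the extension is $\alpha$-unstable for $l\ge1$.

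\item Let $\cE$ be a stable bundle of rank two with a finite number $\nu$ of line subbundles of maximal degree, and write this degree as $\mu-s/2$. Let $\cE_1$ be any other line subbundle. Outside $\Gamma$, we have $\ind(\alpha)=1$ for $\mu_1-\mu_2<\alpha<s$, and $\ind(\alpha)=1-\nu$ for $s<\alpha<s+2$. Thus the first jump at a positive parameter counts the maximal subbundles.
\end{enumerate}

We finish by showing that $\Gamma$ cannot be replaced by the set of parameters at which some subbundle has the same $\alpha$-slope as $\cE$.

\begin{prop}
On any curve of genus two there is an extension which is $\alpha$-stable for $-1<\alpha<3$, and for which $\Gamma$ meets $[0,2]$.
\end{prop}

\begin{proof}
Let $p$ be a Weierstrass point with local coordinate $z$, and take $\cE_1=\cO$ and $\cE_2=\cO(p)$. The space $H^0(K_X(p))$ has a basis $\zeta_1=z+\cdots$, $\zeta_3=z^3+\cdots$, and $\zeta_3$ vanishes only at $p$. Choose the class with $[\beta](\zeta_1)=1$ and $[\beta](\zeta_3)=0$. Every point of $X$ is a zero of some $\zeta_1+c\zeta_3$. So there is no line subbundle $\cF\neq\cE_1$ of degree $\mu_2-1$, and the extension is stable for $0<\lambda<2$, that is, for $-1<\alpha<3$.

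Take $H_1=e^{v/2}K_1$ and $H_2=e^{-v/2}K_2$. Minimize $M_\alpha$ over $\eta$ and over the addition of constants to $v$. By \eqref{split} and Hodge theory, the result is
\[
\frac1{16\pi}\int_X|\nabla v|^2\,\omega-\lambda\int v-\lambda\log\min_{c\in\CC}\int|\zeta_1+c\zeta_3|^2e^{-v}+\mathrm{const}.
\]
For small $t>0$, let $v=2\log(|z-t|^2+t^6)$ near $p$, multiplied by a fixed cut-off function. The first term is $6\log\frac1t+O(1)$, and the second is bounded. Apply the mean value inequality on the disc $|z-t|<t^3$, and also integrate over a fixed region away from $p$. This shows that the last integral is at least a constant times
\[
t^{-6}\,|(\zeta_1+c\zeta_3)(t)|^2+|c|^2 .
\]
For every $c$ this is at least a constant times $t^{-4}$. Hence $\inf M_\alpha\le(6-4\lambda)\log\frac1t+O(1)$, and $M_\alpha$ is unbounded below for $\alpha>2$. By Corollary \ref{below}, $\Gamma$ meets $[\alpha_0,\alpha]$ whenever $-1<\alpha_0<0$ and $\alpha>2$. Since $\Gamma$ is closed, it meets $[0,2]$.
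\end{proof}

\appendix
\section{Euler Characteristics of Logarithmic Sublevel Sets}

Here \emph{definable} refers to the real field with exponentiation, which is o-minimal \cite{Wi}. We use the following facts from \cite{vdD}. The compactly supported Euler characteristic $\chi_c$ of definable sets is additive and satisfies Fubini's theorem. A continuous definable function $f$ is a trivial fibration over a neighborhood of $-\infty$ and over a neighborhood of $+\infty$. So the inclusions among the sets $\{f<t\}$ are homotopy equivalences for $t\ll0$, and the inclusion of $\{f<t\}$ in the whole space is a homotopy equivalence for $t\gg0$. By Poincar\'e duality, $\chi=(-1)^d\chi_c$ for a definable manifold of dimension $d$.

Let $Y$ be a smooth complex quasi-projective variety. Consider a function on $\RR^N\times Y$ of the form
\[
f(z,y)=\sum_ic_i\max_{j\in S_i}\big(\ell_j(z)+\log|f_j(y)|^2\big).
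\]
Here the index sets are finite, $c_i\in\RR$, the $\ell_j$ are linear, and for each $i$ the $f_j$ with $j\in S_i$ are regular functions with no common zero. Put
\[
f_y^\infty(z)=\sum_ic_i\max\{\ell_j(z):\ j\in S_i,\ f_j(y)\ne0\}.
\]
The next proof uses the device by which A'Campo \cite{AC} computed the Lefschetz numbers of a monodromy.

\begin{prop}\label{acampo}
For $T\gg0$,
\[
\chi(\{f<-T\})=\int_Y\chi(\{f_y^\infty<-1\})\,d\chi(y).
\]
\end{prop}

\begin{proof}
Replacing $\chi$ by $\chi_c$ multiplies both sides by $(-1)^N$. So both sides are additive under partitions of $Y$ into smooth locally closed subvarieties. We may therefore assume that $Y$ is connected and, after discarding the $f_j$ which vanish identically, that no $f_j$ has a zero. Then $f^\infty_y=f^\infty$ does not depend on $y$.

Choose a smooth projective compactification of $Y$ whose boundary $\bigcup D_\nu$ has simple normal crossings. Let $s_\nu$ be the canonical section of $\cO(D_\nu)$, measured with a real algebraic metric. The real oriented blow-up along the $D_\nu$ is a compact manifold with corners. Its interior is $Y$, and the $|s_\nu|$ are boundary defining functions. Choose $\delta$ so small that they give product collars on the sets $\{|s_\nu|\le2\delta\}$, and put $\varrho_\nu=\max(0,\log(\delta/|s_\nu|))$.

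Let $w\ne0$ be a value of $\varrho=(\varrho_\nu)$. The fibre $\varrho^{-1}(w)$ is homeomorphic to the closed face on which $|s_\nu|=0$ whenever $w_\nu>0$. This face is compact, and the circle acts freely on it by rotating the normal direction to one such $D_\nu$. Hence $\chi_c(\varrho^{-1}(w))=0$. By Fubini's theorem, $\chi_c(\varrho^{-1}(0))=\chi(Y)$.

We have $\log|f_j|=-\sum_\nu\mathrm{ord}_{D_\nu}(f_j)\,\varrho_\nu+O(1)$. Substituting this in $f$ and dropping the bounded terms gives a continuous definable function $f'(z,\varrho(y))$, with $f-f'$ bounded and $f'(z,0)=f^\infty(z)$. The sublevel sets of $f$ and $f'$ are interleaved, and each family is eventually constant up to homotopy. So they have the same homology for $T\gg0$. Finally, Fubini's theorem for $\varrho$ gives
\[
\chi_c(\{f'<-T\})=\chi(Y)\,\chi_c(\{f^\infty<-T\}),
\]
since only $w=0$ contributes. As $f^\infty$ is homogeneous, this is the assertion.
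\end{proof}

\begin{thebibliography}{DUW}
\bibitem[AC]{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975).
\bibitem[AG]{AG} L. \'Alvarez-C\'onsul and O. Garc\'ia-Prada, \emph{Dimensional reduction, $SL(2,\CC)$-equivariant bundles and stable holomorphic chains}, Internat. J. Math. \textbf{12} (2001).
\bibitem[BGS]{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I--III}, Comm. Math. Phys. \textbf{115} (1988).
\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, arXiv:1603.01026.
\bibitem[BGP]{BGP} S. Bradlow and O. Garc\'ia-Prada, \emph{Higher cohomology triples and holomorphic extensions}, Comm. Anal. Geom. \textbf{3} (1995).
\bibitem[BG]{BG} S. Bradlow and T. G\'omez, \emph{Extensions of Higgs bundles}, arXiv:math/0009044.
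\bibitem[CL]{CL} C.-C. Chen and C.-S. Lin, \emph{Mean field equation of Liouville type with singular data: topological degree}, Comm. Pure Appl. Math. \textbf{68} (2015).
\bibitem[DUW]{DUW} G. Daskalopoulos, K. Uhlenbeck and R. Wentworth, \emph{Moduli of extensions of holomorphic bundles on K\"ahler manifolds}, Comm. Anal. Geom. \textbf{3} (1995).
\bibitem[DR]{DR} R. Dervan and R. Reboulet, \emph{Arcs, stability of pairs and the Mabuchi functional}, arXiv:2409.13617.
\bibitem[Do]{Do} S. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. \textbf{50} (1985).
\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge, 1998.
\bibitem[GR]{GR} O. Garc\'ia-Prada and D. Ruiz-Cases, \emph{Bundles with non-reductive structure group and Hitchin--Kobayashi correspondence}, arXiv:2612.35430.
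\bibitem[GD]{GD} A. Granas and J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.
\bibitem[H]{H} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).
\bibitem[KA]{KA} F. Kubo and T. Ando, \emph{Means of positive linear operators}, Math. Ann. \textbf{246} (1980).
\bibitem[KOS]{KOS} K. Kurdyka, P. Orro and S. Simon, \emph{Semialgebraic Sard theorem for generalized critical values}, J. Differential Geom. \textbf{56} (2000).
\bibitem[LT1]{LT1} M. L\"ubke and A. Teleman, \emph{The Kobayashi--Hitchin Correspondence}, World Scientific, 1995.
\bibitem[LT2]{LT2} M. L\"ubke and A. Teleman, \emph{The universal Kobayashi--Hitchin correspondence on Hermitian manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006).
\bibitem[MM]{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse Inequalities and Bergman Kernels}, Birkh\"auser, 2007.
\bibitem[Ma]{Ma} A. Malchiodi, \emph{Morse theory and a scalar field equation on compact surfaces}, Adv. Differential Equations \textbf{13} (2008).
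\bibitem[Mu]{Mu} I. Mundet i Riera, \emph{A Hitchin--Kobayashi correspondence for K\"ahler fibrations}, J. reine angew. Math. \textbf{528} (2000).
\bibitem[PS]{PS} D. H. Phong and J. Sturm, \emph{Stability, energy functionals, and K\"ahler--Einstein metrics}, arXiv:math/0203254.
\bibitem[Q]{Q} D. Quillen, \emph{Determinants of Cauchy--Riemann operators over a Riemann surface}, Funct. Anal. Appl. \textbf{19} (1985).
\bibitem[S1]{S1} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988).
\bibitem[S2]{S2} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994).
\bibitem[U]{U} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982).
\bibitem[W]{W} X. Wang, \emph{Balance point and stability of vector bundles over a projective manifold}, Math. Res. Lett. \textbf{9} (2002).
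\bibitem[Wi]{Wi} A. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996).
\end{thebibliography}
\end{document}
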